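\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\eps}{\varepsilon}

\begin{document}

\mainmatter

\title{Posts, Bars and Probes:\\ Cutting Depth Cycles among Lines is APX-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}\noindent
Lines in space can overlap cyclically, and then they must be cut into pieces
before they can be drawn from back to front. For line segments, minimizing the
number of cuts has been known to be NP-hard since 2008, but it has remained open
whether the minimum can be approximated arbitrarily well. We show that it cannot,
unless P${}={}$NP, and that this is true already for full lines. It is NP-hard to
achieve any ratio below $45/44$, even if the lines have only three directions or
if their projections form a grid. The problem is also APX-hard for lines in
general position. For grids in which only one of the two families may be cut, we
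complement the lower bound with a 2-approximation.
\end{abstract}

\section{Introduction}

A scene can be rendered by painting its objects from back to front only if the
objects have a \emph{depth order}. Three lines in space may already fail to have
one, since each can pass above the next. The standard remedy is to cut the objects
until the pieces can be ordered. Every cut creates one more piece to be stored and
painted, so we want as few cuts as possible. The number of cuts needed in the worst
case is by now well understood. Much less is known about how close an efficient
algorithm can come to the minimum for a given input. In this paper we prove the
first lower bounds, to our knowledge, on the achievable approximation ratio.

\paragraph{\bfseries Definitions.}
Let $L$ be a set of $n$ pairwise disjoint, non-vertical lines or segments in
$\mathbb{R}^3$, given by rational coordinates. We look at them from $z=+\infty$,
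and we assume that no two of their projections to the $xy$-plane share more than a
point. Two objects \emph{cross} if their projections meet. We write $a\succ b$ if
$a$ crosses $b$ and is the higher of the two at the crossing.

A \emph{cut} removes one point from an object, and the connected parts that remain
are the \emph{pieces}. A \emph{depth order} is a linear order of the pieces in
which $a$ precedes $b$ whenever $a\succ b$. A set of cuts is \emph{complete} if the
pieces have a depth order, and $\chi(L)$ is the size of a smallest complete set.
The problem {\sc MinCuts} asks for such a set. We allow a cut to lie exactly at a
crossing. The cut sets in our reductions never use this freedom, so the lower
bounds also hold if it is taken away.

\paragraph{\bfseries Directions, grids and general position.}
We consider three classes of inputs. The first consists of lines with only
\emph{three directions}. Up to a linear map, our instances of this kind are
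axis-parallel lines seen along a main diagonal. Two directions cannot create a
cycle: either no two lines cross, or the lines lie in parallel non-vertical planes
and can be sorted by these planes. The second class consists of \emph{grids}, also
called bipartite weavings. Here the projections form two families of parallel
lines, the \emph{rows} and the \emph{columns}. We write {\sc MinRowCuts} for the
variant in which only rows may be cut. The third class consists of lines in
\emph{general position}, where no two projections are parallel and no three are
concurrent.

\paragraph{\bfseries Related work.}
Chazelle et al.~\cite{CEG} showed that $O(n^{9/5})$ cuts suffice for a grid and
that $\Omega(n^{3/2})$ cuts can be necessary in general. Aronov and
Sharir~\cite{AS} proved that $O(n^{3/2}\,\mathrm{polylog}\,n)$ cuts always suffice;
see de Berg~\cite{dB} for triangles. Solan~\cite{So} and Har-Peled and
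Sharir~\cite{HS} gave algorithms that make roughly $n\sqrt{\chi}$ cuts. The work
closest to ours is that of Aronov, de Berg, Gray and Mumford~\cite{ABGM}. They
proved that {\sc MinCuts} is NP-hard for segments, even with three directions, and
they gave an $O(\log\chi\log\log\chi)$-approximation. Jones~\cite{Jo} showed that
the problem is fixed-parameter tractable in $\chi$. Both algorithms reduce
{\sc MinCuts} to a feedback vertex set problem. Directed feedback vertex set was
recently shown to be NP-hard to approximate within any constant~\cite{OAI}, but
the reductions run in the wrong direction to transfer this. In particular, these
results leave open whether {\sc MinCuts} has a polynomial-time approximation
scheme. We are also not aware of an earlier NP-hardness proof for full lines.

\paragraph{\bfseries Results.}
We prove that {\sc MinCuts} is APX-hard for lines in each of the three classes.
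The same bounds follow for segments, by clipping the lines beyond their last
crossings. Table~\ref{tbl:results} gives an overview.

The difficulty in such a reduction is that every crossing is a constraint, so two
wires cannot simply pass each other, and a full line cannot be ended before it
runs into other gadgets. We therefore use only horizontal lines in the gadgets and
give each gadget its own range of heights. Crossings between different gadgets are
then harmless. A truth value is stored in the order of lines that are parallel and
so do not cross. Gadgets interact through sloped lines, on which one cut suffices
if at least one of two conditions holds.

Section~\ref{sec:gates} presents the combinatorial part of the reduction and
Section~\ref{sec:lines} realizes it by lines. Section~\ref{sec:rows} contains the
algorithm for {\sc MinRowCuts}. Lines in general position are treated in
Appendix~\ref{sec:general}.

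\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Input & NP-hard ratio & Achievable ratio\\
\hline
{\sc MinCuts} & lines, three directions & $45/44-\eps$ & $O(\log\chi\log\log\chi)$~\cite{ABGM}\\
{\sc MinCuts} & lines, grid & $45/44-\eps$ & $O(\log\chi\log\log\chi)$~\cite{ABGM}\\
{\sc MinCuts} & lines, general position & $1+10^{-6}$ & $O(\log\chi\log\log\chi)$~\cite{ABGM}\\
{\sc MinRowCuts} & lines, grid & $45/44-\eps$ & $2$\\
\hline
\end{tabular}
\medskip
\caption{Bounds on the approximation ratio. Entries without a reference are proved
in this paper; $\eps$ is any positive constant.}
\label{tbl:results}
\end{table}

\section{Opening and closing gates}\label{sec:gates}

In this section we describe an auxiliary problem without any geometry and encode
systems of linear equations in it. We will use the following result of
H{\aa}stad~\cite{Ha}.

\begin{theorem}[H{\aa}stad]\label{thm:hastad}
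Let $\eps>0$. Given a system of $m$ linear equations modulo two, each on three
distinct variables, let $u$ be the least number of equations violated by an
assignment. It is NP-hard to distinguish $u\le\eps m$ from $u\ge(1/2-\eps)m$.
\end{theorem}

A \emph{rack} is a sequence of \emph{posts}, divided into \emph{blocks} of
consecutive posts. A \emph{short} block has two posts $p_1,p_2$, and a \emph{long}
block has four posts $p_1,p_2,p_3,p_4$. Between any two consecutive posts of a
block there is a \emph{gate}. So a short block has one gate $g$, and a long block
has two \emph{outer} gates $g_1,g_3$ and a \emph{middle} gate $g_2$. A
\emph{scheme} consists of a \emph{low} rack, a \emph{high} rack, a positive number
of \emph{bars} for each block, and a multiset of \emph{probes}. Each probe joins a
gate of the low rack to a gate of the high rack.

A \emph{state} declares every gate to be \emph{open} or \emph{closed}. We put
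$[g]=1$ if $g$ is open and $[g]=0$ otherwise. The \emph{price} of a state is the
sum of the following prices of all bars and probes.
\begin{description}
\item[Bar of a short block:] $[g]$.
\item[Bar of a long block:] $\max\{[g_2],\,[g_1]+[g_3]\}$.
\item[Probe:] $2$ if both of its gates are closed, and $1$ otherwise.
\end{description}
We call a state \emph{regular} if, in every long block, the middle gate and
exactly one outer gate are open.

\begin{lemma}\label{lem:scheme}
Given a system as in Theorem~\ref{thm:hastad}, we can construct in polynomial time
a scheme with $159m$ bars and probes in total, such that every state has price at
least $132m+6u$ and some regular state has price exactly $132m+6u$.
\end{lemma}
\begin{proof}
Let $d_v\ge1$ be the number of equations that contain the variable $v$, so that
$\sum_v d_v=3m$. For each $v$ we put a long block with $7d_v$ bars in the low rack.
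Its outer gates stand for the values $v=0$ and $v=1$. We also put a short block
with $7d_v$ bars in the high rack, and we join its gate to the middle gate of the
long block by $7d_v$ probes.

An equation $e$ is satisfied by four assignments to its three variables. As in the
gadgets of Bellare, Goldreich and Sudan~\cite{BGS}, we introduce an auxiliary
Boolean choice for each of them. For each such assignment $s$ we put a short block
with six bars in the high rack. For each variable $v$ of $e$, we join the gate of
this block to the gate for the value $s(v)$ by six probes. The blocks are arranged
in their racks in any order. There are $3\cdot 21m+4\cdot(6+18)m=159m$ bars and
probes.

Consider any state. Call $v$ \emph{free} if both of its outer gates are open. We
group the bars and probes made for $v$ into $7d_v$ triples, each with one bar of
the long block, one bar of the short block, and one probe. If $v$ is free, the long
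bar costs $2$ and the triple costs at least $3$. In any case the triple costs at
least $2$. Indeed, the probe costs at least $1$, and if it costs exactly $1$, then
one of its gates is open and the bar of that block costs at least $1$.

Say that $s$ is \emph{available} if the gates for its three values are all open.
We group the bars and probes made for $s$ into six sets, each with one bar and
three different probes. Such a set costs at least $3$. If $s$ is not available it
costs at least $4$, because either the bar costs $1$ or some probe costs $2$. Let
$\mu_e$ be the number of available satisfying assignments of $e$, and let $k_e$ be
the number of free variables in $e$. The price of the state is at least
\[
 42m+\sum_{v\ \mathrm{free}}7d_v+\sum_e 6(16-\mu_e)
 \;=\;138m-\sum_e(6\mu_e-7k_e).
\]

Now give each free variable an independent, uniformly random value. Give every
other variable the value of its open outer gate, or the value $0$ if it has none.
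We claim that
\[
 6\mu_e-7k_e\;\le\;6\Pr[e\text{ is satisfied}].
\]
If $k_e=0$ then $\mu_e\le1$, and $\mu_e=1$ implies that $e$ is satisfied. If
$k_e\ge1$ then the right side is $3$. Since $\mu_e\le2^{k_e-1}$, the left side is at
most $-1$, $-2$ and $3$ for $k_e=1,2,3$, respectively. This proves the claim. No
assignment satisfies more than $m-u$ equations, so the price is at least
$138m-6(m-u)=132m+6u$.

Conversely, take an assignment that violates $u$ equations. For each variable,
open the middle gate and the gate for its value, and close the other outer gate
and the gate of its short block. Close the gate made for $s$ if $s$ is available,
and open it otherwise. This state is regular. Every triple costs $2$, and every set
made for $s$ costs $3$ if $s$ is available and $4$ if it is not. Exactly $m-u$
equations have an available assignment, and each of them has only one. Hence the
price is $132m+6u$.\qed
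\end{proof}

\section{Cutting lines}\label{sec:lines}

We now turn a scheme into a set of lines whose minimum number of cuts is close to
the minimum price. We first list the properties that these lines must have and
show that they suffice. Then we give coordinates, once for a grid and once for
three directions.

\subsection{Realizations}

Fix a scheme and a positive integer $K$. The \emph{degree} of a block is its number
of bars plus the number of probes that use one of its gates. Every bar and every
probe will be a single line. A post in a block of degree $d$ will be a
\emph{bundle} of $Kd$ parallel lines. Using bundles to make a part of a
construction rigid is a standard device, see for example~\cite{EKMS}. There may be
one further bundle of parallel lines, the \emph{floor}, with $K$ lines for each
probe. A statement about a post or the floor refers to all lines in its bundle.

We list all blocks in one sequence: first those of the high rack and then those of
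the low rack, each rack in its own order. The floor, if present, comes between the
two racks. The lines form a \emph{realization} of the scheme if no three of their
projections are concurrent and the following conditions hold.
\begin{description}
\item[(R1)] If two lines of posts, bars or the floor cross, and they have different
places in this sequence, then the earlier one passes above the later one.
\item[(R2)] A bar crosses the posts of its block in their order, passing
alternately above and below them, and starting above $p_1$. There are no other
crossings within a block.
\item[(R3)] Consider a probe whose gates follow the $i$th post of the low rack and
the $j$th post of the high rack. It crosses all low posts in their order and then
all high posts in their order. It passes below the first $i$ low posts and the
first $j$ high posts, and above all other posts. Before these crossings it may pass
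below bars of the high rack, and after them it may pass above bars of the low rack.
It has no other crossings.
\item[(R4)] Either every high post crosses every low post, or the floor is present
and crosses all posts.
\end{description}
To cut a bar or a probe \emph{at a gate} means to cut it between its crossings with
the two posts next to that gate, away from any crossing.

\begin{lemma}\label{lem:upper}
For every regular state, a realization has a complete set of cuts whose size is the
price of the state. These cuts lie only on bars and probes.
\end{lemma}
\begin{proof}
We first ignore the probes. We order the blocks and the floor as in the sequence
above, which respects all crossings in (R1). Within a block we cut all bars in the
same way. We write $b$ for the uncut bars, and $b'$ and $b''$ for their pieces
before and after a cut. The cuts and the order within the block are as follows.
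\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Block & Open gates & Bars are cut at & Order\\
\hline
short & none & --- & $p_2,\ b,\ p_1$\\
short & $g$ & $g$ & $b',\ p_1,\ p_2,\ b''$\\
long & $g_1,g_2$ & $g_1$ & $b',\ p_1,\ p_2,\ p_4,\ b'',\ p_3$\\
long & $g_2,g_3$ & $g_3$ & $p_2,\ b',\ p_1,\ p_3,\ p_4,\ b''$\\
\hline
\end{tabular}
\end{center}
In each case the piece that crosses $p_1$ or $p_3$ precedes that post, and the
piece that crosses $p_2$ or $p_4$ follows that post. So the order respects (R2).
Every bar gets as many cuts as its price. Moreover, for every open gate, all posts
of its rack before the gate precede all posts of its rack after the gate. We call a
position in the order between these two groups a \emph{slot} of the gate.

Probes do not cross each other, so we can insert their pieces one probe at a time,
using (R3). Suppose first that the low gate of the probe is open. We cut the probe
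at its high gate. The first piece goes into a slot of the low gate. There it
follows everything in the high rack and has the correct position relative to all
low posts. The second piece only passes above other lines, and we put it at the
very beginning.

Suppose next that the low gate is closed and the high gate is open. We cut the
probe at its low gate. The first piece only passes below other lines, and we put it
at the very end. The second piece goes into a slot of the high gate, where it
precedes everything in the low rack.

If both gates are closed, we cut the probe at both. The first piece goes at the end
and the last piece at the beginning. The middle piece passes only above low posts
and below high posts, so it goes between the two racks. In all three cases the
probe gets as many cuts as its price.\qed
\end{proof}

\begin{lemma}\label{lem:lower}
If $X$ is a complete set of cuts for a realization, then some state has price at
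most $(1+2/K)|X|$.
\end{lemma}
\begin{proof}
Fix a depth order of the pieces. From every bundle choose one line uniformly at
random, its \emph{representative}. Give each gate a \emph{test pair} of posts from
its block. For the gate of a short block this is $(p_1,p_2)$. For the gates
$g_1,g_2,g_3$ of a long block the pairs are $(p_1,p_2)$, $(p_1,p_4)$ and
$(p_3,p_4)$. Declare a gate open if the representatives of its test pair are both
uncut and the first precedes the second in the depth order. Declare it closed
otherwise.

The \emph{witnesses} of a bar are the representatives of the posts in its block.
The witnesses of a probe are the representatives of the posts in its two blocks,
and that of the floor if there is one. A bar or probe is \emph{spoiled} if one of
its witnesses is cut, or if it is itself cut exactly at its crossing with a
witness. We show that a line $\ell$ that is not spoiled has at least as many cuts
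as its price. We use the following observation.
\begin{quote}
If $\ell$ passes above a witness $a$ and below a witness $b$, and $a$ precedes $b$
in the depth order, then $\ell$ is cut strictly between these two crossings.
\end{quote}
Otherwise one piece of $\ell$ would have to precede $a$ and follow $b$.

Let $\ell$ be a bar. By (R2), it passes above the first and below the second post
of every test pair in its block. So every open gate forces a cut between the posts
of its test pair. For $g_1$ and $g_3$ these stretches of $\ell$ are disjoint. Hence
$\ell$ has at least as many cuts as its price.

Let $\ell$ be a probe, and let $(a,b)$ and $(a',b')$ be the representatives of the
test pairs of its low and high gate. By (R3), it passes below $a$, above $b$, below
$a'$ and above $b'$, in this order. By (R1) and (R4), $b'$ precedes $a$ in the depth
order, so $\ell$ is cut at least once. If both gates are closed, then $b$ precedes
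$a$ and $b'$ precedes $a'$. This forces cuts in two disjoint stretches of $\ell$.

It remains to count the spoiled lines. A bundle of $Kd$ lines supplies a witness to
$d$ bars and probes. A cut on a line of this bundle therefore spoils $d$ lines with
probability $1/(Kd)$, and none otherwise. A cut on a bar or probe lies at a
crossing with at most one line, which is a representative with probability at most
$1/K$. So the expected number of spoiled lines is at most $|X|/K$. No bar or probe
has a price above $2$, and hence the expected price of the state is at most
$|X|+2|X|/K$.\qed
\end{proof}

\subsection{Grids}

Both of our realizations use the same cross-section of a rack, shown in
Fig.~\ref{fig:rack}. It lies in a plane with abscissa $w$ and height $h$. Number the
posts of the rack by $i=1,2,\dots$ and its blocks by $t=1,2,\dots$. The bars of
block $t$ have height $-3t$. If post $i$ belongs to block $t$, then its lines are
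represented by distinct points with
\[
 10i\le w\le 10i+1,\qquad h=-3t+(-1)^i .
\]
Blocks have even length, so $p_1$ and $p_3$ are lower than the bars of their block,
and $p_2$ and $p_4$ are higher. The gate between posts $i$ and $i+1$ of block $t$ is
represented by the segment $[10i+4,\,10i+6]\times\{-3t\}$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.14cm,y=0.36cm]
\draw (4,-3)--(68,-3) node[right]{\scriptsize bars of block 1};
\draw (4,-6)--(68,-6) node[right]{\scriptsize bars of block 2};
\foreach \x in {15,25,35} \draw[line width=2.2pt] (\x-1,-3)--(\x+1,-3);
\draw[line width=2.2pt] (54,-6)--(56,-6);
\foreach \x/\y in {10/-4,20/-2,30/-4,40/-2,50/-7,60/-5} \fill (\x,\y) circle (2pt);
\node[below] at (10,-4) {\scriptsize $p_1$};
\node[above] at (20,-2) {\scriptsize $p_2$};
\node[below] at (30,-4) {\scriptsize $p_3$};
\node[above] at (40,-2) {\scriptsize $p_4$};
\node[below] at (50,-7) {\scriptsize $p_1$};
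\node[above] at (60,-5) {\scriptsize $p_2$};
\draw[dashed] (20,-8)--(28,0) node[right]{\scriptsize probe};
\end{tikzpicture}
\caption{Cross-section of a rack with a long and a short block. Posts are dots and
gates are thick segments.}
\label{fig:rack}
\end{figure}

\begin{lemma}\label{lem:gate}
In the cross-section, a line of slope at least $1/2$ through the gate after post
$i$ passes below the first $i$ posts and above all other posts.
\end{lemma}
\begin{proof}
Let the gate belong to block $t$. The first $i$ posts have $w\le10i+1$ and
$h\ge-3t-1$, and at such abscissae the line has height at most $-3t-3/2$. The other
posts have $w\ge10i+10$ and $h\le-3t+1$, and at such abscissae the line has height
at least $-3t+2$.\qed
\end{proof}

Let $N$ be the total number of posts and put $T=100N$. All points of posts and
gates in either cross-section lie in $[0,11N]\times[-2N,0]$.

\begin{lemma}\label{lem:grid}
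Every scheme has a realization that is a grid, in which all bars and probes are
rows. It can be constructed in time polynomial in $K$ and the size of the scheme.
\end{lemma}
\begin{proof}
The posts are the columns. A point $(w,h)$ of a low post becomes the line
$\{x=w,\ z=h\}$, and a point $(w,h)$ of a high post becomes the line
$\{x=T+w,\ z=T+h\}$. All other lines are rows, and each gets its own plane
$y=1,2,3,\dots$. The bars of block $t$ are horizontal, at height $-3t$ in the low
rack and at height $T-3t$ in the high rack. The lines of the floor are horizontal
at height $T/2$. Conditions (R1), (R2) and (R4) follow from the heights.

For a probe, choose points $(w,h)$ and $(w',h')$ in its low and high gate. Within
its plane, the probe is the line through $(x,z)=(w,h)$ and $(x,z)=(T+w',T+h')$. Its
slope is at least $98N/(111N)>1/2$, so Lemma~\ref{lem:gate} applies to both racks. A
probe crosses no other row, and (R3) follows. The projections are distinct and have
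two directions, so no three are concurrent.\qed
\end{proof}

\subsection{Three directions}

In a grid the probes need many different slopes. If we turn the high rack by a
right angle, then parallel probes can join any two gates.

\begin{lemma}\label{lem:three}
Every scheme has a realization by lines with the directions $(1,0,0)$, $(0,1,0)$
and $(1,1,1)$. It can be constructed in time polynomial in $K$ and the size of the
scheme.
\end{lemma}
\begin{proof}
A point $(w,h)$ of a low post becomes the line $\{x=w,\ z=h\}$, and a point $(w,h)$
of a high post becomes the line $\{y=T+w,\ z=T+h\}$. Every high post now crosses
every low post, so no floor is needed. The bars of block $t$ in the low rack are
parallel to the $x$-axis, at height $-3t$. Those of block $t$ in the high rack are
parallel to the $y$-axis, at height $T-3t$. The low bars get distinct
$y$-coordinates in $[2T,2T+1]$, and the high bars get distinct $x$-coordinates in
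$[-T-1,-T]$. Again (R1), (R2) and (R4) follow from the heights.

For a probe, choose points $(w,h)$ and $(w',h')$ in its low and high gate, and take
the line
\[
 \{(z+w-h,\ z+w'-h',\ z) : z\in\mathbb{R}\}.
\]
Since $w$ can vary in an interval, we can make the values $(w-h)-(w'-h')$ of all
probes distinct. Then the probes have distinct parallel projections and do not
cross each other. In the cross-section of either rack, a probe appears as a line of
slope $1$ through its gate, so Lemma~\ref{lem:gate} applies.

Both $w-h$ and $w'-h'$ lie in $[0,13N]$. Hence the height $z$ of the probe at its
crossings satisfies
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
high bars: & $z\le-100N$, & low posts: & $-13N\le z\le11N$,\\
high posts: & $87N\le z\le111N$, & low bars: & $z\ge187N$.
\end{tabular}
\end{center}
So it first passes below the high bars, then crosses the low posts, then crosses
the high posts, and finally passes above the low bars. This is (R3). Three
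concurrent projections would have three different directions, so they would give a
probe two crossings at the same point. The four ranges are disjoint, so this does
not happen.\qed
\end{proof}

Let $L$ be either realization of the scheme from Lemma~\ref{lem:scheme}. By
Lemmas~\ref{lem:scheme}, \ref{lem:upper} and~\ref{lem:lower},
\begin{equation}\label{eq:main}
 \frac{132m+6u}{1+2/K}\;\le\;\chi(L)\;\le\;132m+6u .
\end{equation}
The degrees of the blocks add up to at most $2\cdot159m$, a block has at most four
posts, and the floor has at most $159Km$ lines. Therefore
\begin{equation}\label{eq:size}
 |L|\;\le\;159m+8\cdot159Km+159Km\;\le\;1600Km .
\end{equation}

\begin{theorem}\label{thm:main}
For every $\rho<45/44$ it is NP-hard to approximate {\sc MinCuts} within a factor
$\rho$, both for lines with three directions and for lines that form a grid. The
same holds for {\sc MinRowCuts}.
\end{theorem}
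\begin{proof}
By~(\ref{eq:main}), the two cases of Theorem~\ref{thm:hastad} give
\[
 \chi(L)\le(132+6\eps)m \qquad\text{and}\qquad
 \chi(L)\ge\frac{(135-6\eps)m}{1+2/K}.
\]
For a small enough constant $\eps$ and a large enough constant $K$, the ratio of
these bounds exceeds $\rho$, because $135/132=45/44$. In the grid of
Lemma~\ref{lem:grid}, the cuts of Lemma~\ref{lem:upper} all lie on rows. Hence
(\ref{eq:main}) also holds for the optimum of {\sc MinRowCuts}.\qed
\end{proof}

By~(\ref{eq:size}), our instances have $O(m)$ lines. So minimizing the number of
pieces, $|L|+\chi(L)$, is APX-hard as well.

\section{Cutting only rows}\label{sec:rows}

In this section we show that a constant is the right order of magnitude for
{\sc MinRowCuts}. The reason is that only the shortest cycles matter when the
columns stay whole. We draw the grid so that its columns are ordered from left to
right.

\begin{lemma}\label{lem:four}
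Suppose that some rows of a grid have been cut, but no column. If the pieces
contain a cycle of the relation $\succ$, then they contain one of length four.
\end{lemma}
\begin{proof}
A cycle alternates between columns and pieces of rows, and it has length at least
four. Take a shortest cycle and suppose that it has at least three columns. Let $c$
be its leftmost column, and let $a\succ f\succ c\succ f'\succ b$ be the part of the
cycle around $c$. The columns $a$ and $b$ are distinct and lie to the right of $c$.

If $a$ lies between $c$ and $b$, then $f'$ crosses $a$. Either $f'\succ a$, which
closes a cycle of length four, or $a\succ f'$, which lets us skip $f$ and $c$. If
$b$ lies between $c$ and $a$, then $f$ crosses $b$. Either $b\succ f$, which closes
a cycle of length four, or $f\succ b$, which lets us skip $c$ and $f'$. Each case
gives a shorter cycle, a contradiction.\qed
\end{proof}

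\begin{theorem}\label{thm:rows}
{\sc MinRowCuts} has a polynomial-time 2-approximation.
\end{theorem}
\begin{proof}
On each row we take as \emph{candidates} its crossings and one point between any
two consecutive crossings. Some optimal solution uses only candidates. A cycle of
length four in the uncut grid consists of two rows and two columns. It defines a
closed \emph{stretch} on each of its rows, between the crossings with its columns.
By Lemma~\ref{lem:four}, a set of cuts on the rows is complete if and only if it
meets one of the two stretches of every such cycle.

We round a linear program in the way that Gaur, Ibaraki and Krishnamurti~\cite{GIK}
do for rectangle stabbing. Give each candidate a non-negative weight, and require
that the two stretches of every cycle of length four have total weight at least
$1$. There are $O(n^4)$ constraints. The minimum total weight $W$ is a lower bound
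on the optimum, and we can compute optimal weights in polynomial time.

Now walk along each row, add up the weights, and cut at every candidate at which
the sum reaches or passes a new positive multiple of $1/2$. This makes at most $2W$
cuts, and it meets every stretch of weight at least $1/2$. Every cycle of length
four has such a stretch, so the set of cuts is complete.\qed
\end{proof}

\section{Conclusions and Open Problems}

We showed that the minimum number of cuts that eliminate all depth cycles has no
polynomial-time approximation scheme unless P${}={}$NP. This holds for segments and
for lines, and it holds for the most restricted sets of directions that allow
cycles at all. Our results do not decide whether {\sc MinCuts} has a
constant-factor approximation. This remains open even for grids, because
Lemma~\ref{lem:four} relies on the columns being uncut. It would also be
interesting to find the exact threshold for {\sc MinRowCuts}, which lies between
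$45/44$ and $2$.

\begin{thebibliography}{99}

\bibitem{ABGM}
B.~Aronov, M.~de Berg, C.~Gray, and E.~Mumford.
Cutting cycles of rods in space: hardness and approximation.
In \emph{Proc.\ 19th ACM-SIAM Symposium on Discrete Algorithms}, pages 1241--1248, 2008.

\bibitem{AS}
B.~Aronov and M.~Sharir.
Almost tight bounds for eliminating depth cycles in three dimensions.
\emph{Discrete \& Computational Geometry}, 59(3):725--741, 2018.

\bibitem{BGS}
M.~Bellare, O.~Goldreich, and M.~Sudan.
Free bits, PCPs, and nonapproximability---towards tight results.
\emph{SIAM Journal on Computing}, 27(3):804--915, 1998.

\bibitem{dB}
M.~de Berg.
Removing depth-order cycles among triangles: an efficient algorithm generating
triangular fragments. arXiv:1701.00679, 2017.

\bibitem{CEG}
B.~Chazelle, H.~Edelsbrunner, L.~J. Guibas, R.~Pollack, R.~Seidel, M.~Sharir, and J.~Snoeyink.
Counting and cutting cycles of lines and rods in space.
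\emph{Computational Geometry: Theory and Applications}, 1(6):305--323, 1992.

\bibitem{EKMS}
D.~Eppstein, M.~van Kreveld, E.~Mumford, and B.~Speckmann.
Edges and switches, tunnels and bridges.
\emph{Computational Geometry: Theory and Applications}, 42(8):790--802, 2009.

\bibitem{GIK}
D.~R. Gaur, T.~Ibaraki, and R.~Krishnamurti.
Constant ratio approximation algorithms for the rectangle stabbing problem and the
rectilinear partitioning problem.
\emph{Journal of Algorithms}, 43(1):138--152, 2002.

\bibitem{HS}
S.~Har-Peled and M.~Sharir.
Online point location in planar arrangements and its applications.
\emph{Discrete \& Computational Geometry}, 26(1):19--40, 2001.

\bibitem{Ha}
J.~H{\aa}stad.
Some optimal inapproximability results.
\emph{Journal of the ACM}, 48(4):798--859, 2001.

\bibitem{Jo}
M.~Jones.
Cutting cycles of rods in space is FPT. arXiv:2004.03693, 2020.

\bibitem{OAI}
OpenAI.
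Constant-factor hardness of directed feedback vertex set.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{So}
A.~Solan.
Cutting cycles of rods in space.
In \emph{Proc.\ 14th ACM Symposium on Computational Geometry}, pages 135--142, 1998.

\end{thebibliography}

\appendix

\section{Removing parallel lines}\label{sec:general}

Our reduction stores truth values in the order of parallel lines. A small
perturbation makes these lines cross far away, which fixes their order. So the
result for general position does not follow by perturbation alone. We add lines
that make it optimal to cut off the far parts.

\begin{lemma}\label{lem:general}
Given a grid $L$ of $n$ lines, we can construct in polynomial time a set $L^*$ of
$5n$ lines in general position with $\chi(L^*)=\chi(L)+2n$.
\end{lemma}
\begin{proof}
After a linear change of the $xy$-coordinates, every row has the form
$(s,\ y_0,\ \alpha s+\beta)$ and every column has the form
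$(x_0,\ s,\ \alpha s+\beta)$, with $s\in\mathbb{R}$. We call $|\alpha|$ the
\emph{steepness} of the line. Choose $H$ such that, at every crossing, both lines
have a height in $(-H,H)$.

We perturb the lines in two steps. First we change the values $\alpha$ slightly, so
that all lines have distinct, positive steepness. Then we replace $y_0$ by
$y_0+\eta s$ for each row and $x_0$ by $x_0+\eta s$ for each column. Each line gets
its own tiny $\eta$, chosen so that the projections are in general position. If both
steps are small enough, the old crossings keep their order along each line, their
above--below relations, and their heights in $(-H,H)$. The new crossings are between
two rows or two columns. At such a crossing the two lines have the same parameter
$s$, and $|s|$ tends to infinity as the values $\eta$ tend to zero. We may therefore
assume that, at every new crossing, both lines have $|z|>H+1$ and the steeper line
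has the larger value of $|z|$.

Put $h=H+1/2$. On each line, mark the two points of heights $h$ and $-h$. No crossing
occurs at these heights, so the $2n$ marked points have distinct projections, and
each lies on only one projected line. Through each of these projections choose two
more lines in the $xy$-plane. We choose them so that no two of the $5n$ planar lines
are parallel, each marked point lies on exactly three of them, and no other point
lies on more than two.

For each line $\ell$ of $L$, we turn the two planar lines at its upper marked point
into horizontal \emph{guards} $a_\ell$ and $b_\ell$ with the same directions. Take
distinct small numbers $\delta_\ell>0$. The guard $a_\ell$ has height
$h-\delta_\ell$ and passes above the point of $\ell$ of height $h-2\delta_\ell$. The
guard $b_\ell$ has height $h+\delta_\ell$ and passes below the point of $\ell$ of
height $h+2\delta_\ell$. Two more guards are placed symmetrically at the lower marked
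point. Let $L^*$ consist of the perturbed lines and all guards. If
$\delta=\max_\ell\delta_\ell$ is small enough, then $2\delta<1/2$ and $L^*$ is in
general position. Moreover, an upper guard of $\ell$ then crosses every other line
$\ell'$ of $L$ at a point of $\ell'$ whose height is outside $[h-\delta,h+\delta]$,
and the symmetric statement holds for the lower guards.

There are only a constant number of stages in this construction. In each, the new
numbers must lie below polynomially many thresholds and avoid polynomially many
values, each determined by a constant number of known coordinates. So rationals of
polynomial length suffice, and we can find them in polynomial time.

For the lower bound, note that $\ell\succ b_\ell\succ a_\ell\succ\ell$. This cycle
needs a cut on one of the two guards, or on $\ell$ at a height within $2\delta$ of
$h$. Together with the lower guards, this accounts for $2n$ distinct cuts. None of
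them lies on the part of a line of $L$ with $|z|<H$. These parts have the same
crossing pattern as the original grid, so they need $\chi(L)$ further cuts.

For the upper bound, cut each line of $L$ at its two marked points. This leaves an
upper ray, a middle part and a lower ray. Cut the middle parts as in an optimal
solution for the grid, and order the pieces as follows:
\begin{enumerate}
\item the upper rays, by decreasing steepness;
\item the upper guards, by decreasing height;
\item the pieces of the middle parts, in their depth order from the grid;
\item the lower guards, by decreasing height;
\item the lower rays, by increasing steepness.
\end{enumerate}
The order respects the old crossings, which involve only middle parts, and the new
crossings, which involve only rays. It respects the crossings between guards,
because guards are horizontal. Finally, by construction, a line of $L$ passes above
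an upper guard exactly when the crossing is on its upper ray, and below a lower
guard exactly when the crossing is on its lower ray. So this is a depth order, and
it uses $\chi(L)+2n$ cuts.\qed
\end{proof}

\begin{theorem}\label{thm:general}
It is NP-hard to approximate {\sc MinCuts} for lines in general position within a
factor $1+10^{-6}$.
\end{theorem}
\begin{proof}
Take $\eps=1/100$ and $K=200$, and let $L$ be the grid of Lemma~\ref{lem:grid} for
the scheme of Lemma~\ref{lem:scheme}. By~(\ref{eq:main}), the two cases of
Theorem~\ref{thm:hastad} give $\chi(L)\le132.1m$ and $\chi(L)\ge133.6m$.
By~(\ref{eq:size}), the grid has $n\le320000m$ lines. Lemma~\ref{lem:general} adds
$2n$ to both bounds, and their ratio becomes
\[
 1+\frac{1.5m}{132.1m+2n}\;\ge\;1+\frac{1.5}{640133}\;>\;1+10^{-6}.
\]
An approximation within $1+10^{-6}$ would therefore distinguish the two cases.\qed
\end{proof}

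\end{document}
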